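\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cC}{\mathcal C}
\newcommand{\scU}{\mathscr U}
\newcommand{\scV}{\mathscr V}
\newcommand{\frt}{\mathfrak t}
\newcommand{\um}{\underline m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Non-cuspidal curves and concordance]{Knot concordance and plane curves with non-cuspidal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

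\begin{abstract}
We give a short proof of the Borodzik--Liu--Zemke inequalities for curves in $\CP^2$ with cusps and $T(2,\pm2n)$ singularities. The genus and the singular points of the curve are moved into a four-ball, which reduces the problem to a comparison of two knots in $S^3$. No Floer homology of links or of manifolds with $b_1>0$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
The semigroups of the singular points of a plane curve are constrained by its degree. For rational cuspidal curves, Borodzik and Livingston \cite{BL} derived such constraints from the vanishing of $d$-invariants on the boundary of a rational homology ball, motivated by a conjecture of \cite{FLMN}. Cuspidal curves of higher genus were treated by Bodn\'ar, Celoria and Golla \cite{BCG} and by Borodzik, Hedden and Livingston \cite{BHL}.

Borodzik, Liu and Zemke \cite{BLZ} went on to allow singular points with two branches. Their proof, the only earlier one we know of, studies a neighborhood of the curve, whose boundary is a surgery on a knot in $\#^\rho S^2\times S^1$. It relies on a formula for the $H_1$-action on the Floer complex of a knotification, obtained from the link Floer TQFT, on the computation of this action for torus links and the Borromean knot, and on the correction terms of Levine and Ruberman. We show that all of this can be avoided.

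\subsection{Overview of the paper}
Let $C\subset\CP^2$ be a curve of degree $d$ and genus $g$, either complex and irreducible or, more generally, as in Definition~\ref{def:curve}. Suppose its singular points are the following:
\begin{itemize}
\item $\nu$ cusps, whose links are algebraic knots $K_1,\dots,K_\nu$ with semigroups $S_1,\dots,S_\nu$;
\item for each $n\ge1$, $m_n$ points with link $T(2,2n)$ and $\um_n$ points with link $T(2,-2n)$.
\end{itemize}
Put $K=K_1\#\cdots\#K_\nu$ and
\[
\eta_+=\sum m_n,\qquad \kappa_+=\sum nm_n,\qquad \eta_-=\sum\um_n,\qquad \kappa_-=\sum n\um_n .
\]
Let $R(x)=\min_{x_1+\dots+x_\nu=x}\sum_i\#(S_i\cap[0,x_i))$ be the infimal convolution of the semigroup counting functions, with $R(x)=\max(x,0)$ if $\nu=0$. We abbreviate $G=\frac12(d-1)(d-2)$ and $P_k=\frac12(k+1)(k+2)$. As in \cite[Subsection 6.1]{BLZ}, we assume the genus formula
\begin{equation}\label{eq:genus}
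g=G-g_3(K)-\kappa_+-\kappa_-,
\end{equation}
which is automatic for irreducible complex curves. The following are the two main results of \cite{BLZ}.

\begin{theorem}\label{thm:pos}
Suppose that $\eta_-=0$. Then for $k=1,\dots,d-2$,
\begin{align*}
\max_{0\le j\le g}\ \min_{0\le i\le\kappa_+-\eta_+}\bigl(R(kd+1-\eta_+-2i-2j)+i+j\bigr)&\le P_k+g,\\
\min_{0\le j\le g+\kappa_+}\bigl(R(kd+1-2j)+j\bigr)&\ge P_k.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:neg}
Suppose that $\eta_+=0$ and $\nu=1$. Then for $k=1,\dots,d-2$,
\begin{align*}
\max_{0\le j\le g+\kappa_-}\bigl(R(kd+1-2j)+j\bigr)&\le P_k+g+\kappa_-,\\
\min_{0\le i\le g}\ \max_{0\le j\le\kappa_--\eta_-}\bigl(R(kd+1-\eta_--2i-2j)+i+j\bigr)&\ge P_k+\kappa_--\eta_-.
\end{align*}
\end{theorem}

Our proof has three steps. First, we find a four-ball $B$ such that the part of $C$ outside $B$ is a smooth disk. The knot $J_C=C\cap\partial B$ is then the link of the cusp of a \emph{rational} curve, so the argument of \cite{BL} computes some of its $V$-invariants. Second, inside $B$ we add one crossing to each two-component link, turning the singular point into a cusp at the price of one handle. Third, in the $\nu^+$-order on knots a handle is worth at most one trefoil. This traps $J_C$ between two knots of the form $K\#\,nT(2,3)$, $n\in\Z$; see Proposition~\ref{prop:main}. The four inequalities follow by comparing $V$-invariants.

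The $\nu^+$-order and the estimate in the third step are due to Sato \cite{SatoTwist,SatoGenus}. We prove that estimate in full, by a four-dimensional version of his twisting argument. The first step is an application of the classical normal form for surfaces in four-space \cite{KSS}. Our contribution is the reduction of the theorems to these ideas. It also gives a refinement of Theorem~\ref{thm:pos}, described in Subsection~\ref{sub:compare}.

\subsection{Organization}
Section~\ref{sec:review} lists the facts from Heegaard Floer theory that we quote; all of them predate \cite{BLZ}. Section~\ref{sec:top} contains the geometric arguments. In Section~\ref{sec:trefoil} we estimate the effect of trefoil summands on $V$-invariants. The theorems are proved in Section~\ref{sec:curves}.

\subsection{Singular curves in the smooth category}
We never use the complex structure of $C$.

\begin{definition}\label{def:curve}
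A \emph{singular curve} in a smooth oriented four-manifold is the image $C$ of a closed connected oriented surface $\Sigma$ under a map that is a smooth embedding except over finitely many points of $C$. Each of these points is the center of a ball which meets $C$ in the cone on an oriented link, and the preimage of the cone consists of one disk for each component of the link. The \emph{genus} of $C$ is that of $\Sigma$. A \emph{cusp} is a singular point whose link is a knot, and $C$ is \emph{cuspidal} if it has no other singular points.
\end{definition}

The link $T(2,m)$, $m\in\Z$, is oriented as the closure of the two-strand braid with $m$ half twists.

\begin{remark}
In \cite{BLZ}, Theorem~\ref{thm:pos} is worded for reduced curves. For a complex curve, the standing assumption \eqref{eq:genus} amounts to irreducibility, and it cannot be dropped: three general lines violate the second inequality at $k=1$, $j=2$.
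\end{remark}

\section{Review of Heegaard Floer theory}\label{sec:review}

We write connected sums additively, so $-J$ is the reversed mirror of $J$. The right-handed trefoil is denoted by $T$, and its signature is $-2$.

\subsection{$V$-invariants}
Let $\cC(J)$ be the knot Floer complex of $J\subset S^3$ over $\F_2[\scU,\scV]$, where $\scU$ and $\scV$ have bidegrees $(-2,0)$ and $(0,-2)$; see \cite{OSKnots} and, for this notation, \cite[Section 1.5]{Zemke}. After inverting $\scU$ and $\scV$ its homology is free of rank one. Up to homotopy equivalence, $\cC(J+J')$ is $\cC(J)\otimes\cC(J')$, and $\cC(-J)$ is dual to $\cC(J)$.

For $s\in\Z$, the concordance invariant $V_s(J)$ is the least integer $v$ such that $\cC(J)$ has a non-torsion homology class in bigrading $(-2v,-2v-2s)$. It satisfies $V_s\ge0$, $V_{s+1}\le V_s\le V_{s+1}+1$ and $V_{-s}=V_s+s$. Tensoring cycles shows that
\begin{equation}\label{eq:subadd}
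V_{s+t}(J+J')\le V_s(J)+V_t(J');
\end{equation}
compare \cite[Proposition 6.1]{BCGnote}. Following \cite{SatoTwist}, we write $J\preceq J'$ if $V_0(J-J')=0$, and $J\sim J'$ if $J\preceq J'\preceq J$. By \eqref{eq:subadd}, this is a translation-invariant preorder on the concordance group, and
\[
J\preceq J'\quad\Longrightarrow\quad V_s(J)\le V_s(J')\text{ for all }s.
\]

\subsection{Correction terms}
If a rational homology sphere $Y$ bounds a negative definite four-manifold $W$ with a Spin$^c$ structure $\frt$, then by \cite[Theorem 9.6]{OSAbs},
\begin{equation}\label{eq:OS}
c_1(\frt)^2+b_2(W)\le4d(Y,\frt|_Y).
\end{equation}
We also have $d(-Y,\frt|_Y)=-d(Y,\frt|_Y)$. Next, let $X$ be the trace of $q$-surgery on $J$, with $q>0$, and let $\frt$ be a Spin$^c$ structure on $X$ such that $c_1(\frt)$ takes the value $q-2s$ on a generator of $H_2(X)$. If $|s|\le q/2$, then by \cite[Proposition 1.6]{NiWu} and the symmetry $V_{-s}=V_s+s$,
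\begin{equation}\label{eq:NW}
4d(\partial X,\frt|_{\partial X})=\frac{(q-2s)^2}{q}-1-8V_s(J).
\end{equation}

\subsection{Alternating and algebraic knots}
An alternating knot $A$ has $V_0(A)=\max(0,\lceil-\sigma(A)/4\rceil)$ by \cite[Corollary 1.5]{OSAlt}. Sums and mirrors of alternating knots are alternating, so for alternating $A$ and $A'$,
\begin{equation}\label{eq:alt}
\sigma(A)\ge\sigma(A')\quad\Longrightarrow\quad A\preceq A'.
\end{equation}
In particular $A\sim-\frac12\sigma(A)\,T$.

An algebraic knot $J$ is an L-space knot \cite{Hedden,OSLens}. Hence, by the large surgery formula, $H_*(\cC(J))$ has dimension at most one in each bigrading. For a sum $K$ of algebraic knots, with $R$ as in the introduction, the dictionary of \cite{BL} between semigroups and staircase complexes reads
\begin{equation}\label{eq:dict}
V_s(K)=R(g_3(K)-s).
\end{equation}
In particular, $V_s(K+K')=\min_t\bigl(V_{s-t}(K)+V_t(K')\bigr)$ when $K$ and $K'$ are both sums of algebraic knots.

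\section{Topology of singular curves}\label{sec:top}

\subsection{Rational cuspidal curves}
The case $N=1$ of the next lemma is the argument of \cite{BL}; see also \cite{SatoTwist}.

\begin{lemma}\label{lem:sphere}
Let $S\subset M=\#^N\CP^2$ be a cuspidal curve of genus zero, and let $J$ be the sum of the links of its cusps. Write $a=[S]\in\Z^N$ and assume $q=a\cdot a>0$. If $c\in\Z^N$ has odd entries and $0\le c\cdot a\le2q$, then
\[
V_{(q-c\cdot a)/2}(J)\le\tfrac18(c\cdot c-N),
\]
with equality if $N=1$.
\end{lemma}

\begin{proof}
Join the balls around the cusps along arcs in $S$. This gives a ball whose boundary meets $S$ in $J$, and the rest of $S$ is a smooth disk. So $S$ has a neighborhood $X$ which is the trace of $q$-surgery on $J$. The manifold $W=-(M\setminus\Int X)$ has boundary $\partial X$ and is negative definite, with $b_2(W)=N-1$.

Set $s=(q-c\cdot a)/2$ and restrict to $X$ and $W$ the Spin$^c$ structure on $M$ whose Chern class is dual to $c$. Then \eqref{eq:OS} and \eqref{eq:NW} give
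\[
-c\cdot c+\frac{(q-2s)^2}{q}+N-1\le\frac{(q-2s)^2}{q}-1-8V_s(J),
\]
which is the asserted inequality. If $N=1$, then $b_2(W)=0$, and \eqref{eq:OS} for $-W$ gives the opposite one.
\end{proof}

\subsection{Moving the genus into a ball}

\begin{lemma}\label{lem:ball}
For every singular curve $C\subset\CP^2$ there is a smooth four-ball $B$, containing the singular points in its interior and with $\partial B$ transverse to $C$, such that $C\setminus\Int B$ is a disk.
\end{lemma}

\begin{proof}
Take a line that misses the singular points and is transverse to $C$. A thin tubular neighborhood of this line meets $C$ in disks, and its exterior is a ball $B_1$. Connect small balls around the singular points by tubes disjoint from $C$, to form a ball $B_0\subset\Int B_1$. (If $C$ is smooth, let $B_0$ be disjoint from $C$.) Then $B_1\setminus\Int B_0\cong S^3\times[0,1]$. By rearrangement of critical points in codimension two \cite{KSS,BP}, we may choose the product structure so that the height function is Morse on $C$, with all minima below level $\frac12$, all saddles at level $\frac12$, and all maxima above it.

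The part of $C$ above the saddles, including the part outside $B_1$, is a union of disjoint disks. Descending past the saddles attaches one band to it for each saddle. The resulting surface is connected, since it is $\Sigma$ with disjoint disks removed, namely those coming from the cones and the minima. We can therefore select some of the bands which join the upper disks, in the pattern of a tree, into a single disk. Raise the selected saddles slightly and lower the others. Now $B=B_0\cup(S^3\times[0,\frac12])$ is as required.
\end{proof}

\subsection{Trading genus for trefoils}
The following is a reformulation of \cite[Theorem 1.5]{SatoGenus}.

\begin{proposition}[Sato]\label{prop:sato}
Let $F\subset S^4$ be a cuspidal curve of genus $g$, and let $J$ be the sum of the links of its cusps. Then $-gT\preceq J\preceq gT$.
\end{proposition}

\begin{proof}
It suffices to show that $J\preceq gT$, because reversing orientations replaces $J$ by $-J$. Choose disjoint punctured tori $Q_1,\dots,Q_g$ in the smooth part of $F$, with tubular neighborhoods $Q_i\times D^2$. Let $\alpha_i,\beta_i\subset Q_i$ be simple closed curves meeting transversely once. The exterior of $\bigcup Q_i\times D^2$ is simply connected, being the exterior of a graph. So the curves $\alpha_i\times\{1\}$ and $\beta_i\times\{-1\}$ bound immersed disks in it, in general position with respect to $F$ and to each other.

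Blow up all double points and mutual intersections of these disks, all their intersections with $F$, and one further smooth point of $F$. Each time, use complex coordinates in which the sheets are coordinate axes and which induce the orientation \emph{opposite} to the ambient one. This is possible because we disregard the orientations of the sheets. The ambient manifold becomes $\#^N\CP^2$, and the disks become embedded and disjoint from $F$ and from each other. At most one sheet of $F$ passed through each center. Hence the new class $a\in\Z^N$ of $F$ has entries in $\{0,\pm1\}$, and $a\ne0$.

Let $B_i$ be the union of $Q_i\times D^2$ and thin neighborhoods of its two disks, regarded as $2$-handles. Recall the standard handle diagram of a torus times $D^2$, see \cite[Sections 4.6 and 8.2]{GS}. In it, $Q_i\times D^2$ is given by two dotted circles, which form the Borromean rings together with $\partial Q_i\times\{0\}$, and $\alpha_i\times\{1\}$ and $\beta_i\times\{-1\}$ are meridians of the dotted circles. Thus our two $2$-handles cancel the $1$-handles, whatever their framings, and $B_i$ is a four-ball. The cancellation puts full twists into the strands through each dotted circle, so $A_i=F\cap\partial B_i$ is a double twist knot, possibly trivial. It is alternating and has genus at most one. By \eqref{eq:alt}, $-A_i\preceq T$.

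Replace each $Q_i=F\cap B_i$ by the cone on $A_i$. The result is a cuspidal curve of genus zero in the class $a$. Choose $c\in\{\pm1\}^N$ to agree with the non-zero entries of $a$. Then $c\cdot a=a\cdot a$ and $c\cdot c=N$, and Lemma~\ref{lem:sphere} gives $V_0(J+\sum A_i)=0$. Therefore $J\preceq-\sum A_i\preceq gT$.
\end{proof}

\section{On connected sums with trefoils}\label{sec:trefoil}

The following lemma takes the place of the staircase computations in \cite[Section 5]{BLZ}, where similar formulas appear.

\begin{lemma}\label{lem:trefoil}
Let $n\ge0$ and $s\in\Z$.
\begin{itemize}
\item[(a)] For any knot $J$,
\[
V_s(J+nT)\le\min_{0\le j\le n}\bigl(V_{s-n+2j}(J)+j\bigr).
\]
Equality holds if $J$ is a sum of algebraic knots.
\item[(b)] If $J$ is an algebraic knot, then
\[
V_s(J-nT)\le\max_{0\le j\le n}\bigl(V_{s-n+2j}(J)+j\bigr)-n.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By induction it is enough to take $n=1$. We have $V_t(T)=0$ for $t\ge1$, $V_0(T)=1$, and $V_t(T)=-t$ for $t\le-1$. Since $V_{s+1}\le V_s\le V_{s+1}+1$, the minimum of $V_{s-t}(J)+V_t(T)$ over $t$ is attained at $t=1$ or $t=-1$. Now apply \eqref{eq:subadd}, or \eqref{eq:dict} for the equality.

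(b) Denote the right-hand side by $v$. By \eqref{eq:alt} we may replace $nT$ by $T(2,2n+1)$. The complex $\mathcal S$ of this knot is generated by cycles $x_0,\dots,x_n$, with $x_j$ in bigrading $(-2(n-j),-2j)$, and by $y_1,\dots,y_n$, with $\partial y_j=\scV x_{j-1}+\scU x_j$.

Since $v+n-j\ge V_{s-n+2j}(J)$, there is a non-torsion cycle $\xi_j\in\cC(J)$ in bigrading $(-2(v+n-j),-2(v+s+j))$. The classes of $\scV\xi_{j-1}$ and $\scU\xi_j$ are non-zero and have the same bigrading, so they are equal. Choose a homogeneous $\zeta_j$ with $\partial\zeta_j=\scV\xi_{j-1}+\scU\xi_j$. The assignment $x_j\mapsto\xi_j$, $y_j\mapsto\zeta_j$ is a cycle of bigrading $(-2v,-2v-2s)$ in
\[
\Hom(\mathcal S,\cC(J))\simeq\cC(J-T(2,2n+1)).
\]
It is non-torsion because $\xi_0$ is.
\end{proof}

\section{Curves with non-cuspidal singularities}\label{sec:curves}

\subsection{General estimates}
We return to the curve $C$ and the notation of the introduction.

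\begin{proposition}\label{prop:main}
There is a knot $J_C\subset S^3$ such that $V_{G-kd-1}(J_C)=P_k$ for $k=1,\dots,d-2$, and
\[
K+(\kappa_+-\eta_+-\kappa_--g)\,T\ \preceq\ J_C\ \preceq\ K+(\kappa_+-\kappa_-+\eta_-+g)\,T.
\]
\end{proposition}

\begin{proof}
Take $B$ from Lemma~\ref{lem:ball} and let $J_C=C\cap\partial B$. Replacing $C\cap B$ by the cone on $J_C$ gives a cuspidal curve of genus zero and degree $d$. Apply Lemma~\ref{lem:sphere} with $N=1$, $a=d$ and $c=2k+3<2d$. As $\frac12(d^2-cd)=G-kd-1$ and $\frac18(c^2-1)=P_k$, this proves the first claim.

Now cap off the pair $(B,C\cap B)$ with a cone on its boundary. We get a curve of genus $g$ in $S^4$, which has the singular points of $C$ and one more cusp, with link $-J_C$. Fix $\varepsilon=\pm1$. Replace each cone on a link $T(2,2n)$, $n\ne0$, by a smaller cone on the knot $T(2,2n+\varepsilon)$, together with the saddle cobordism that smooths the added crossing. This replaces two disks of $\Sigma$ by an annulus, so it raises the genus by one. We obtain a cuspidal curve of genus $g+\eta$, where $\eta=\eta_++\eta_-$. If $A_\varepsilon$ is the sum of the new torus knots, Proposition~\ref{prop:sato} gives
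\[
K+A_\varepsilon-(g+\eta)T\ \preceq\ J_C\ \preceq\ K+A_\varepsilon+(g+\eta)T.
\]
By \eqref{eq:alt}, $T(2,\pm(2n+1))\sim\pm nT$ for $n\ge0$. Hence
\[
A_{+1}\sim(\kappa_+-\kappa_-+\eta_-)T,\qquad A_{-1}\sim(\kappa_+-\eta_+-\kappa_-)T.
\]
Use $\varepsilon=+1$ for the lower bound and $\varepsilon=-1$ for the upper bound.
\end{proof}

From now on fix $k\in\{1,\dots,d-2\}$, and set $s=G-kd-1$ and $h=g+\kappa_++\kappa_-$. By \eqref{eq:genus}, $g_3(K)=G-h$. So Proposition~\ref{prop:main} and \eqref{eq:dict} give
\begin{equation}\label{eq:translate}
V_s(J_C)=P_k,\qquad V_{s-h+t}(K)=R(kd+1-t)\quad\text{for all }t\in\Z.
\end{equation}

\subsection{Curves with positive singularities}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Put $p=\kappa_+-\eta_+$, so that $g+p=h-\eta_+$. Proposition~\ref{prop:main} says that $K+pT\preceq J_C+gT$ and $J_C\preceq K+hT$. We combine these with Lemma~\ref{lem:trefoil}(a) and \eqref{eq:translate}. For $0\le j\le g$,
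\begin{align*}
\min_{0\le i\le p}\bigl(R(kd+1-\eta_+-2i-2j)+i\bigr)&=V_{s-g+2j}(K+pT)\\
&\le V_{s-g+2j}(J_C+gT)\le P_k+g-j,
\end{align*}
which is the first inequality. For $0\le j\le h$,
\[
P_k\le V_s(K+hT)\le V_{s-h+2j}(K)+j=R(kd+1-2j)+j,
\]
which is the second.
\end{proof}

\subsection{Curves with negative singularities}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Put $p=\kappa_--\eta_-$, so that $g+p=h-\eta_-$. This time Proposition~\ref{prop:main} says that $K\preceq J_C+hT$ and $J_C\preceq K-pT+gT$. For $0\le j\le h$, Lemma~\ref{lem:trefoil}(a) and \eqref{eq:translate} give
\[
R(kd+1-2j)=V_{s-h+2j}(K)\le V_{s-h+2j}(J_C+hT)\le P_k+h-j,
\]
which is the first inequality. Since $\nu=1$, the knot $K$ is algebraic. For $0\le i\le g$, parts (a) and (b) of Lemma~\ref{lem:trefoil} give
\begin{align*}
P_k\le V_s(K-pT+gT)&\le V_{s-g+2i}(K-pT)+i\\
&\le\max_{0\le j\le p}\bigl(R(kd+1-\eta_--2i-2j)+i+j\bigr)-p,
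\end{align*}
which is the second.
\end{proof}

\subsection{Comparing Proposition~\ref{prop:main} with Theorem~\ref{thm:pos}}\label{sub:compare}
Suppose $\eta_-=0$, and let $p=\kappa_+-\eta_+$ and $\varphi(t)=R(kd+1-\eta_+-2t)+t$. The first inequality of Theorem~\ref{thm:pos} says that $\varphi\le P_k+g$ at some integer in each of the intervals $[j,j+p]$, $0\le j\le g$. We can say more by cancelling trefoils before applying Lemma~\ref{lem:trefoil}(a). If $p\ge g$, the relation $K+(p-g)T\preceq J_C$ yields
\[
\min_{g\le t\le p}\varphi(t)\le P_k+g,
\]
so a single value of $t$ serves all the intervals. If $p\le g$, the relation $K\preceq J_C+(g-p)T$ yields $\varphi(t)\le P_k+g$ for every integer $t\in[p,g]$.

\end{document}
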